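\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\U}{{\cal U}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of critical fractional $p$-Laplacian problems with and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Brezis--Nirenberg problem for the fractional $p$-Laplacian in a bounded Lipschitz domain has infinitely many solutions for every $\lambda>0$ when $N>sp\,(1+\max\{p,\sqrt2\})$. This is a case of a general theorem that gives solutions of arbitrarily large energy for local and nonlocal critical problems. The theorem covers combined nonlinearities, applies in every dimension if the lower order term grows fast enough, and allows a small bounded failure of evenness of the energy. The proof rests on an a priori bound that uses no profile decomposition, no information on the limit equation, and no regularity of solutions.
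\end{abstract}

\section{Introduction and statement of results}

Our aim is to produce solutions of arbitrarily large energy for critical growth problems such as
\begin{equation}\label{model}
\left\{\begin{aligned}
(-\Delta)_p^s\,u&=\lambda\,|u|^{p-2}u+\mu f(x,u)+|u|^{p_s^\ast-2}u&&\text{in }\Omega\\[5pt]
u&=0&&\text{in }\R^N\setminus\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $0<s\le1$, $1<p<N/s$, and $p_s^\ast=Np/(N-sp)$. The operator is the fractional $p$-Laplacian if $s<1$, and $-\Delta_p$ if $s=1$.

For $s<1$, one nontrivial solution was found by Mosconi et al.\ \cite{MPSY} when $\mu=0$. Perera \cite{P} found two when $f$ is concave near the origin, $\mu>0$ is small, $N>sp^2$, and $\lambda$ is not an eigenvalue. For $\mu=0$, a finite number of solutions is known when $\lambda$ is slightly below an eigenvalue \cite{PSY} or is large \cite{P2}. In the local case there are infinitely many solutions for every $\lambda>0$ when $\mu=0$, $\Omega$ is smooth, and $N>p(p+1)$. This is due to Devillanova and Solimini \cite{DS} for $p=2$ and to Cao et al.\ \cite{CPY} for general $p$. To our knowledge no such result has been obtained for $s<1$ and $p\ne2$. We prove one here, and we do not require the functional to be exactly even.

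To formulate the general theorem, write
\[
q=p_s^\ast,\qquad\kappa=N-sp.
\]
For $s<1$ let $W$ be the space of functions $u\in L^p(\R^N)$ that vanish outside $\Omega$ and satisfy
\[
\norm u^p:=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy<\infty.
\]
For $s=1$ let $W=W^{1,p}_0(\Omega)$ with $\norm u^p=\int|\nabla u|^p\,dx$. By a solution of
\begin{equation}\label{main}
(-\Delta)_p^s\,u=g(x,u)+|u|^{q-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega
\end{equation}
we mean a critical point in $W$ of
\[
E(u)=\frac1p\norm u^p-\int_\Omega G(x,u)\,dx-\frac1q\int_\Omega|u|^q\,dx,\qquad G(x,t)=\int_0^tg(x,t')\,dt'.
\]
Set
\[
\theta_0=\min\set{1,\frac{p\,(N+sp)}{2N}}\ \text{ if }s<1,\qquad\theta_0=1\ \text{ if }s=1.
\]
In particular $\theta_0=1$ whenever $p\ge2$. We assume that $g$ and $\nabla_xG$ are continuous on $\Omega\times\R$, and that for some $r\in(1,q)$:
\begin{enumerate}
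\item[$(g_1)$] $|g(x,t)|\le C(1+|t|^{r-1})$ and $|\nabla_xG(x,t)|\le C(1+|t|^r)$,
\item[$(g_2)$] $q\,G(x,t)-t\,g(x,t)\ge c\,|t|^r-C$, where $c>0$,
\item[$(g_3)$] $r>q-\theta_0$.
\end{enumerate}
Nothing further is assumed near $t=0$. Our main result is the following.

\begin{theorem}\label{T1}
There is a constant $\omega_0>0$, depending only on $N,s,p$, with the following property. If $(g_1)$--$(g_3)$ hold and
\begin{equation}\label{asym}
\omega:=\int_\Omega\,\sup_{t\in\R}\,|G(x,t)-G(x,-t)|\,dx<\omega_0,
\end{equation}
then problem \eqref{main} has a sequence of bounded solutions $u_j$ with $E(u_j)\to+\infty$. In particular, this is so whenever $g$ is odd in $t$.
\end{theorem}

Theorem \ref{T1} is proved in Section \ref{S3} from an a priori bound for truncated problems. Fix $\ell$ with $\max\{p,r\}<\ell<q$. For $T\in[1,\infty]$ put
\begin{gather*}
h_T(x,t)=g(x,t)+\min\{|t|,T\}^{q-\ell}\,|t|^{\ell-2}t,\qquad H_T(x,t)=\int_0^th_T(x,t')\,dt',\\
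E_T(u)=\frac1p\norm u^p-\int_\Omega H_T(x,u)\,dx.
\end{gather*}
Then $E_T$ is nonincreasing in $T$ and $E_\infty=E$. A critical point of $E_T$ with $|u|\le T$ solves \eqref{main} and has $E(u)=E_T(u)$.

Call $X\in C_c^\infty(\R^N,\R^N)$ {\em inward} if $\Phi_t=\mathrm{id}+tX$ maps $\Omega$ into itself for all small $t\ge0$. Then $u^t:=u\circ\Phi_t^{-1}$ belongs to $W$ for each $u\in W$. The function $t\mapsto E_T(u^t)$ is differentiable, although the curve $t\mapsto u^t$ need not be. We call a critical point $u$ of $E_T$ {\em stationary} if
\[
\frac{d}{dt}\Big|_{t=0}E_T(u^t)\ge0\quad\text{for every inward }X.
\]

\begin{theorem}\label{T2}
Assume $(g_1)$--$(g_3)$. For each $\Lambda\in\R$ there is $M=M(\Lambda)$ such that, for all $T\in[1,\infty]$, every stationary critical point of $E_T$ with $E_T(u)\le\Lambda$ satisfies $|u|\le M$ a.e.
\end{theorem}

The proof of Theorem \ref{T2} occupies Section \ref{Section2}. It makes no use of symmetry.

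\begin{remark}
The overall plan is that of Devillanova and Solimini \cite{DS}: pass to subcritical problems, and apply a Pohozaev inequality around the slowest concentration point, with the cut-off placed in an annulus free of concentration. Three steps are carried out differently here.

First, the Pohozaev identity is not known for all weak solutions; the recent result of Ortega \cite{O} needs $s>1/2-1/p$ and a $C^2$ boundary. We build the required inequality into the minimax scheme, much as global dilations are built into it in \cite{J,HIT}. Second, a recursion for the level sets of the solution replaces the profile decomposition and the pointwise estimates. Third, the nonlocal error terms are individually larger than the term that is gained. We cancel them by splitting the solution into a bounded part, a part that is dilated exactly, and a part that is left fixed.
\end{remark}

The first application is to the Brezis--Nirenberg problem.

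\begin{theorem}\label{T3}
Let $s<1$ and
\begin{equation}\label{dim}
N>sp\,\big(1+\max\{p,\sqrt2\}\big).
\end{equation}
Then for $\mu=0$ and every $\lambda>0$, problem \eqref{model} has a sequence of solutions whose energies tend to $+\infty$.
\end{theorem}

\begin{remark}
If $N\ge4$ or $p\ge\sqrt2$, then \eqref{dim} is equivalent to $N>sp(p+1)$, which for $s=1$ is the condition of \cite{DS,CPY}. For linear nonlocal operators, compactness theorems of this type were proved by Yan et al.\ \cite{YYY} for the spectral fractional Laplacian with $N>6s$, and by Bhakta et al.\ \cite{BBD} for a mixed local-nonlocal operator.
\end{remark}

Next we turn to combined nonlinearities. Let $F(x,t)=\int_0^tf(x,t')\,dt'$.

\begin{theorem}\label{T4}
Let $s<1$ and \eqref{dim} hold, or let $s=1$ and $N>p(p+1)$. Suppose that $f$ and $\nabla_xF$ are continuous and that, for some $\sigma\in(1,p)$,
\[
|f(x,t)|\le C(1+|t|^{\sigma-1}),\qquad|\nabla_xF(x,t)|\le C(1+|t|^p).
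\]
Then for every $\lambda>0$, problem \eqref{model} has a sequence of solutions whose energies tend to $+\infty$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $f$ is odd in $t$ and $\mu\in\R$ is arbitrary,
\item[$(ii)$] $F(x,t)-F(x,-t)$ is bounded and $|\mu|<\mu_0$, where $\mu_0>0$ does not depend on $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case $(ii)$ includes every such $f$ that is odd for large $|t|$, and it gives infinitely many solutions for one fixed $\mu$. It appears to be new even for $s=1$ and $p=2$. The classical results on perturbation from symmetry \cite{BB,S1,R,BL} allow unbounded asymmetry, but require an exponent well below the critical one.
\end{remark}

Finally, when the lower order term grows fast enough there is no restriction on the dimension.

\begin{theorem}\label{T5}
Let $N>sp$, and let $f(x,t)=|t|^{\sigma-2}t+|t|^{r-2}t$ with $1<\sigma<p<r<p_s^\ast$ and $r>p_s^\ast-\theta_0$. Then for all $\lambda\in\R$ and $\mu>0$, problem \eqref{model} has a sequence of solutions whose energies tend to $+\infty$.
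\end{theorem}

\begin{remark}
Our method does not reach the problem with $\mu=0$ in the dimensions excluded by \eqref{dim}, and it does not handle an unbounded asymmetry such as a forcing term. Unlike \cite{P}, we also need $F$ to be differentiable in $x$.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{Section2}

We begin with notation and some elementary facts. The letters $c,C$ denote positive constants independent of $T$, and $|\cdot|_m$ is the $L^m$ norm. Let $A$ be the derivative of $\norm u^p/p$, and let $\phi_p(t)=|t|^{p-2}t$. For $s<1$ we write $Du=u(x)-u(y)$ and $d\nu=|x-y|^{-N-sp}\,dxdy$, so that
\[
(Au,v)=\int_{\R^{2N}}\phi_p(Du)\,Dv\,d\nu.
\]
The Sobolev inequality $|u|_q\le C\norm u$ is used freely.

For $t>0$, the function $\min\{t,T\}^{q-\ell}\,t^{\ell-1}$ is nonincreasing after division by $t^{q-1}$, and nondecreasing after division by $t^{\ell-1}$. It is at least $t^{\ell-1}$ for $t\ge1$. Fix $\ell'\in(p,\ell)$. Together with $(g_1)$ and $(g_2)$, these facts give
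\begin{equation}\label{hprop}
|h_T|\le C(1+|t|^{q-1}),\qquad qH_T-th_T\ge c\,|t|^r-C,\qquad th_T-\ell'H_T\ge-C.
\end{equation}
By the last inequality,
\begin{equation}\label{AR}
\ell'E_T(u)-(E_T'(u),u)\ge c\norm u^p-C\quad\text{for all }u\in W.
\end{equation}

Let $X$ be inward. Changing variables,
\[
\int_\Omega H_T(x,u^t)\,dx=\int_\Omega H_T(\Phi_t(x),u)\det\nabla\Phi_t\,dx,
\]
and for $s<1$
\[
\norm{u^t}^p=\int_{\R^{2N}}|Du|^p\,\frac{\det\nabla\Phi_t(x)\,\det\nabla\Phi_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{N+sp}}\,dxdy,
\]
with the analogous formula for $s=1$. So for small $t\ge0$ the derivative $\frac d{dt}E_T(u^t)$ exists and is continuous in $(t,u)$, and
\begin{equation}\label{inner}
\frac d{dt}\Big|_{t=0}E_T(u^t)=\frac1p\,\D(u)-\int_\Omega\big(H_T(x,u)\divg X+\nabla_xG(x,u)\cdot X\big)\,dx.
\end{equation}
Here $\D(u)=\frac d{dt}\big|_{t=0}\norm{u^t}^p$. For $s<1$ it equals $\int|Du|^p\,k_X\,d\nu$, where
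\[
k_X(x,y)=\divg X(x)+\divg X(y)-(N+sp)\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
For $s=1$ it equals $\int\big(|\nabla u|^p\divg X-p\,|\nabla u|^{p-2}(\nabla X\,\nabla u)\cdot\nabla u\big)\,dx$.

For $a,b\in\R$ and $\alpha,\beta\ge0$ we have
\begin{equation}\label{elem}
\phi_p(a-b)(a\alpha^p-b\beta^p)\ge\frac12\,|a-b|^p\max\{\alpha,\beta\}^p-C\max\{|a|,|b|\}^p\,|\alpha-\beta|^p.
\end{equation}
To see this, assume $\alpha\ge\beta$, write $a\alpha^p-b\beta^p=(a-b)\alpha^p+b(\alpha^p-\beta^p)$, and use Young's inequality.

For a dyadic cube $I\subset\R^N$, let $\hat I$ be its parent and $u_I$ the mean of $u$ over $I$. Set
\[
a_I(u)=|I|^{1/q}\,(u_I-u_{\hat I}).
\]
Part $(ii)$ of the next lemma is a dyadic form of the refined Sobolev inequality of \cite{GMO}.

\begin{lemma}\label{Ldyadic}
There is $C_\ast=C_\ast(N,s,p)$ such that for all $u\in W$ and $\delta>0$,
\begin{enumerate}
\item[$(i)$] at most $C_\ast\,\delta^{-p}\norm u^p$ cubes have $|a_I(u)|>\delta$,
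\item[$(ii)$] if $|a_I(u)|\le\delta$ for all $I$, then $|u|_q^q\le C_\ast\,\delta^{q-p}\norm u^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^\#(x)=\sup_{I\ni x}|I|^{-1/p}|a_I(u)|$. We claim that $|u^\#|_p\le C\norm u$. For $s=1$, the Poincar\'e inequality bounds $u^\#$ by a multiple of the maximal function of $|\nabla u|$. For $s<1$, denoting by $d_I$ the side of $I$,
\[
|u^\#|_p^p\le\sum_I|a_I(u)|^p\le C\sum_Id_I^{-N-sp}\int_{I\times\hat I}|Du|^p\,dxdy\le C\norm u^p,
\]
because $(x,y)\in I\times\hat I$ forces $d_I\ge c\,|x-y|$.

If $x\in I$ and $|a_I(u)|>\delta$, then $|I|^{-1}\le(u^\#(x)/\delta)^p$. So the sum of $|I|^{-1}$ over all such cubes containing $x$ is at most $2(u^\#(x)/\delta)^p$. Integration in $x$ gives $(i)$.

For a.e.\ $x$ we have $u(x)=\sum_{I\ni x}(u_I-u_{\hat I})$. Under the hypothesis of $(ii)$, summing two geometric series gives
\[
|u(x)|\le\sum_{I\ni x}|I|^{-1/q}\min\{\delta,|I|^{1/p}u^\#(x)\}\le C\delta^{1-p/q}\,u^\#(x)^{p/q},
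\]
and $(ii)$ follows.
\end{proof}

Now suppose that Theorem \ref{T2} is false. Then there are stationary critical points $u_n$ of $E_{T_n}$ with $E_{T_n}(u_n)\le\Lambda$ and $|u_n|_\infty\to\infty$, the value $\infty$ being allowed. By \eqref{AR}, $\norm{u_n}\le C$. We pass to subsequences freely, take $n$ large, and drop the index $n$. Write $h=h_{T_n}(x,u)$, so that
\begin{equation}\label{eq}
(Au,\varphi)=\int_\Omega h\,\varphi\,dx\quad\text{for all }\varphi\in W.
\end{equation}
For $t\ge1$ set
\[
m(t)=|\set{|u|>t}|,\qquad Q(t)=\int_{\set{|u|>t}}|u|^{q-1}\,dx.
\]
If $\varphi$ is a nondecreasing $1$-Lipschitz function of $u$ that vanishes with $u$, then $\norm\varphi^p\le(Au,\varphi)$. The choice $\varphi=\sgn(u)\min\{(|u|-t)_+,t\}$ gives $t^p\,m(2t)^{p/q}\le CtQ(t)$, that is,
\begin{equation}\label{dist}
m(2t)\le Ct^{-q}\,\big(tQ(t)\big)^{q/p}\quad\text{for }t\ge1.
\end{equation}
The next lemma identifies the lowest height $L$ at which $u$ concentrates.

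\begin{lemma}\label{Llevel}
There are $L=L_n\to\infty$ and $K=K_n\to\infty$ such that
\[
m(L)\ge cL^{-q},\qquad K=L^{o(1)},\qquad Q(K/4)\le L^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $y_j=2^jQ(2^j)$ for $j\ge0$. Then $\sum_jy_j\le2\,|u|_q^q\le C$, and by \eqref{dist}
\begin{equation}\label{rec}
y_j\le\frac12\,y_{j+1}+C\,2^{jq}\,m(2^j)\le\frac12\,y_{j+1}+C_1\,y_{j-1}^{q/p}\quad\text{for }j\ge1.
\end{equation}
We claim that for each $\eps\in(0,1/2]$ there is $\delta_\eps>0$ such that, if $y_j\le\delta_\eps$ for $a\le j\le b$, then
\begin{equation}\label{barrier}
y_j\le\delta_\eps\big(2^{-(j-a)/\eps}+2^{-(1-\eps)(b-j)}\big)\quad\text{for }a\le j\le b.
\end{equation}
Indeed, for $a<j<b$ we have $y_j\le\frac12y_{j+1}+\beta y_{j-1}$ with $\beta=C_1\delta_\eps^{q/p-1}$. If $\delta_\eps$ is small, then $\beta<1/2$, and both $2^{-j/\eps}$ and $2^{(1-\eps)j}$ satisfy the reverse inequality. Let $d$ be the maximum over $[a,b]$ of the left side of \eqref{barrier} minus the right side. If $d>0$, it is attained at an interior index, so $d\le(\frac12+\beta)\,d$, which is impossible. This proves the claim.

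We may assume that $y_j$ converges as $n\to\infty$, for each $j$. The limits are summable, so they are smaller than $\delta_{1/2}$ for all $j\ge a$, for some $a$. Let $J=J_n$ be the least $j\ge a$ with $y_j>\delta_{1/2}$, and let $J=\infty$ if there is none. Then $J\to\infty$. By \eqref{barrier} with $\eps=1/2$ on $[a,J-1]$, for each $\eps$ there is $a_\eps$, independent of $n$, such that
\begin{equation}\label{middle}
y_j\le\delta_\eps\quad\text{for }a_\eps\le j\le J-a_\eps.
\end{equation}

Suppose $J=\infty$ along a subsequence. Then \eqref{middle} and \eqref{barrier}, with $b\to\infty$, give $y_j\le C_\eps2^{-j/\eps}$ for every $\eps$. Hence $u$, and with it $h$, is bounded in $L^k$ for every finite $k$. Testing \eqref{eq} with $\sgn(u)(|u|-t)_+$ gives
\[
(t'-t)^q\,m(t')\le C\,m(t)^{(q-1-q/k)/(p-1)}\quad\text{for }t'>t\ge1.
\]
The last exponent exceeds $1$ for large $k$. Stampacchia's lemma \cite[Lemma II.B.1]{KS} then bounds $|u|_\infty$ uniformly, contrary to assumption.

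So $J$ is finite, and we put $L=2^J$. By H\"older's inequality $\delta_{1/2}<LQ(L)\le CL\,m(L)^{1/q}$, which is the first assertion. By \eqref{middle} and \eqref{barrier} at $j=\lfloor\eps J\rfloor$,
\[
Q(L^\eps)\le y_j\le C_\eps\big(2^{-J}+2^{-(1-\eps)^2J}\big)\le C_\eps L^{-1+2\eps}
\]
for each $\eps$ and all large $n$. It remains to take $K=4L^{\eps_n}$ with $\eps_n\to0$ slowly enough.
\end{proof}

From now on $\alpha\lesssim\beta$ means $\alpha\le L^{o(1)}\beta$. Using $(g_3)$, fix $\theta$ and define $R$ by
\[
q-r<\theta<\theta_0,\qquad R^\kappa=L^{-\theta}.
\]
Thus $R^N=L^{-\theta q/p}$. Let $\tau=p/2$ if $s<1$ and $p<2$, and let $\tau=p-1$ otherwise. In all cases
\[
p-1\le\tau<p,\qquad\theta_0=\min\{1,\,p\,(1-\tau/q)\}.
\]

\begin{lemma}\label{Lsmall}
There is $c_1>0$ such that
\begin{equation}\label{small}
\int_{\set{|u|>K/2}}|u|^\tau\,dx\le L^{-c_1}R^N,\qquad Q(K)\le R^\kappa.
\end{equation}
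Moreover, there is a point $x_0=x_{0,n}\in\Omega$ such that
\begin{equation}\label{gain}
\int_{B(x_0,R)\cap\set{|u|>K}}|u|^r\,dx\ge cL^{r-q}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dist} and Lemma \ref{Llevel}, $m(t)\lesssim t^{-q}(t/L)^{q/p}$ uniformly for $t\ge K/2$. Also $m(t)\le Ct^{-q}$. Sum $t^\tau m(t)$ over $t=2^iK/2$, using the first bound for the $O(\log L)$ values $t\le L$ and the second for $t>L$. This gives
\[
\int_{\set{|u|>K/2}}|u|^\tau\,dx\lesssim L^{-q/p}+L^{\tau-q}\le2L^{-\theta_0q/p}.
\]
Since $\theta<\theta_0\le1$, both parts of \eqref{small} follow.

The function $\tilde u=\min\{(|u|-L/2)_+,L/2\}$ has $\norm{\tilde u}\le C$, and $|\tilde u|_q\ge c$ by Lemma \ref{Llevel}. By Lemma \ref{Ldyadic} $(ii)$, $|a_I(\tilde u)|\ge c$ for some cube $I$. Denoting by $e$ the measure of $\hat I\cap\set{|u|>L/2}$, we get
\[
c\le|\hat I|^{1/q-1}L\,e.
\]
As $e\le CL^{-q}$, this gives $|\hat I|\le CL^{-q}$. As $e\le|\hat I|$, it also gives $e\ge cL^{-q}$. The diameter of $\hat I$ is at most $CL^{-p/\kappa}<R$, so any $x_0\in\hat I\cap\Omega$ satisfies \eqref{gain}.
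\end{proof}

Let $\delta_0>0$ be a small constant, to be fixed in the next proof. Since $|u|_q\le C$, one of a bounded number of radii $\rho=10^iR$, $i\ge0$, satisfies
\begin{equation}\label{annulus}
\int_{B_{10}\setminus B_1}|u|^q\,dx\le\delta_0,\qquad\text{where }B_j:=B(x_0,j\rho).
\end{equation}
Thus $R\le\rho\le CR$.

\begin{lemma}\label{Lannulus}
We have $|u|\le K$ a.e.\ in $B_9\setminus B_2$.
\end{lemma}

\begin{proof}
We show that $u\le K$; the argument for $-u$ is identical. For $i\ge0$ let
\[
\A_i=\set{(2-2^{-i})\rho<|x-x_0|<(9+2^{-i})\rho},\qquad w_i=\big(u-(1-2^{-i-1})K\big)_+.
\]
Fix $i$ and write $w=w_{i+1}$. Take a cut-off $0\le\psi\le1$ with $\psi=1$ on $\A_{i+1}$ and $|\nabla\psi|\le C2^i/\rho$, whose support is at distance at least $2^{-i-2}\rho$ from the complement of $\A_i$. We test \eqref{eq} with $w\psi^p$ to obtain a Caccioppoli inequality, as in \cite{DKP}.

Let $s<1$. Pointwise, $\phi_p(Du)\,D(w\psi^p)\ge\phi_p(Dw)\,D(w\psi^p)$. On $\A_i\times\A_i$ we apply \eqref{elem} to the right side. If $y\notin\A_i$, the right side is at least $-w(y)^{p-1}w(x)\psi(x)^p$. Hence
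\begin{multline*}
\norm{\psi w}^p\le C\int_{\A_i\times\A_i}w(x)^p\,|D\psi|^p\,d\nu\\
+C\int_{\A_i\times(\R^N\setminus\A_i)}w(x)\psi(x)^p\big(w(x)^{p-1}+w(y)^{p-1}\big)\,d\nu+C\int|h|\,w\psi^p\,dx.
\end{multline*}
By \eqref{small}, $\int_{\R^N}w^{p-1}\,dx\le\rho^N$. So, for some constant $b>1$,
\begin{equation}\label{cacc}
\norm{\psi w}^p\le Cb^i\rho^{-sp}\int_{\A_i}(w^p+w)\,dx+C\int|h|\,w\psi^p\,dx.
\end{equation}
For $s=1$, \eqref{cacc} is the usual Caccioppoli inequality.

Where $w>0$ we have $|h|\le C(w^{q-1}+K^{q-1})$, and $K^{q-1}\le\rho^{-sp}$. By \eqref{annulus},
\[
\int w^q\psi^p\,dx\le\delta_0^{1-p/q}\,|\psi w|_q^p.
\]
We fix $\delta_0$ so small that this term is absorbed by the left side of \eqref{cacc}. Where $w>0$ we also have $w_i\ge2^{-i}$, so $w\le2^{i(p-1)}w_i^p$. Enlarging $b$, we obtain
\[
|\psi w|_q^p\le Cb^i\rho^{-sp}\int_{\A_i}w_i^p\,dx.
\]

Put $Y_i=\rho^{-N}\int_{\A_i}w_i^p\,dx$ and $e_i=\rho^{-N}|\A_i\cap\set{w_{i+1}>0}|$. Since $1-p/q=sp/N$, H\"older's inequality gives
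\[
Y_{i+1}\le Cb^i\,e_i^{sp/N}\,Y_i.
\]
Now $e_i\le2^{ip}Y_i$, and $e_i\le L^{-c_1}$ by \eqref{small}. So for any $\gamma\in(0,1)$, with $\alpha=\gamma sp/N$ and a larger $b$,
\[
Y_{i+1}\le C_2\,b^i\,Y_i^{1+\alpha},\qquad C_2=CL^{-c_1(1-\gamma)sp/N}.
\]
By induction, $Y_i\le b^{-i/\alpha}Y_0$ for all $i$, provided that
\[
Y_0\le C_2^{-1/\alpha}\,b^{-1/\alpha^2}=c_\gamma L^{c_1(1-\gamma)/\gamma}.
\]
Since $Y_0\le C\rho^{-N}\le CL^{q/p}$, this holds for large $n$ once $\gamma$ is fixed small enough. Thus $Y_i\to0$, which proves the lemma.
\end{proof}

Now split $u$ as
\[
u=v+z+z',\qquad v=\max\{-K,\min\{u,K\}\},
\]
where $z$ equals $u-v$ on $B_2$ and vanishes elsewhere, and $z'$ equals $u-v$ outside $B_9$ and vanishes elsewhere. This is possible by Lemma \ref{Lannulus}. Both $z$ and $z'$ are products of $u-v$ with smooth functions, so they belong to $W$.

Let $\U$ be the set of pairs $(x,y)$ with at least one point in $B_6$. Define
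\[
{\cal R}=\int_\U|Du|^{p-1}\,|Dv|\,d\nu\ \text{ if }s<1,\qquad{\cal R}=\int_{B_6}|\nabla v|^p\,dx\ \text{ if }s=1.
\]

\begin{lemma}\label{LR}
We have ${\cal R}\lesssim R^\kappa$.
\end{lemma}

\begin{proof}
Take $0\le\psi\le1$ with $\psi=1$ on $B_6$, support in $B_7$, and $|\nabla\psi|\le C/\rho$. Then $\norm\psi^p\le C\rho^\kappa$. By \eqref{eq} and \eqref{small},
\begin{equation}\label{testv}
(Au,v\psi^p)\le CK^q\rho^N+CKQ(K)\lesssim R^\kappa.
\end{equation}
If $s=1$, the lemma follows from \eqref{testv} and Young's inequality, because $u=v$ on the support of $\nabla\psi$.

Let $s<1$. First consider the pairs with $|x-y|\ge\rho$ and at least one point in $B_7$. By \eqref{small}, the integral of $|Du|^{p-1}\,d\nu$ over these pairs is at most
\[
CK^{p-1}\rho^\kappa+C\rho^{-sp}\int|u-v|^{p-1}\,dx\lesssim R^\kappa.
\]
Since $|v|\le K$, the pairs with $|x-y|\ge\rho$ therefore contribute $\lesssim R^\kappa$ in absolute value both to $\cal R$ and to $(Au,v\psi^p)$.

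For pairs with $|x-y|<\rho$ we have
\[
\phi_p(Du)\,D(v\psi^p)\ge\frac12\,|Du|^{p-1}|Dv|\max\{\psi(x),\psi(y)\}^p-CK^p\,|D\psi|^p.
\]
If $\psi(x)=\psi(y)$, this is clear because $Du$ and $Dv$ have the same sign. Otherwise both points lie in $B_8\setminus B_5$, where $u=v$, and it follows from \eqref{elem}. The maximum equals $1$ on $\U$, so integrating and using \eqref{testv} completes the proof.
\end{proof}

Since $\Omega$ is a bounded Lipschitz domain, there are constants $\rho_0,\vartheta>0$, independent of $x_0$, and a unit vector $\xi$ such that
\[
x+t\xi'\in\Omega\quad\text{whenever }x\in\Omega\cap B(x_0,\rho_0),\ \ |\xi'-\xi|\le\vartheta,\ \ 0\le t\le\rho_0.
\]
Take a smooth $0\le\chi\le1$ with $\chi=1$ on $B_3$, support in $B_6$, and $|\nabla\chi|\le C/\rho$. Put
\[
X(x)=\chi(x)\,\big(x-x_0+6\vartheta^{-1}\rho\,\xi\big).
\]
This field is inward, and it satisfies $|X|\le C\rho$ and $|\nabla X|\le C$.

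\begin{lemma}\label{LD}
For this field $X$ we have $|\D(u)-\kappa\,(Au,z)|\lesssim R^\kappa$.
\end{lemma}

\begin{proof}
On $B_3$ the map $\Phi_t$ is a dilation of ratio $1+t$, and outside $B_6$ it is the identity. So $\norm{z^t}^p=(1+t)^\kappa\norm z^p$ and $(z')^t=z'$. Therefore
\begin{equation}\label{exact}
\D(z)=\kappa\norm z^p,\qquad\D(z')=0.
\end{equation}
If $s=1$, then $\D(u)=\D(v)+\D(z)$, $|\D(v)|\le C{\cal R}$, and $(Au,z)=\norm z^p$. So Lemma \ref{LR} gives the result.

Let $s<1$ and write $w=z+z'$. Since $Dv$ and $Dw$ have the same sign,
\begin{equation}\label{samesign}
0\le|Du|^p-|Dw|^p\le p\,|Du|^{p-1}|Dv|.
\end{equation}
Let $\cal C$ be the set of pairs such that $z\ne0$ at one of the two points and $z'\ne0$ at the other. We claim that
\begin{multline}\label{point}
\big||Du|^p-|Dz|^p-|Dz'|^p\big|+\big|\phi_p(Du)\,Dz-|Dz|^p\big|\\
\le C\,|Du|^{p-1}|Dv|+C\,|u(x)\,u(y)|^\tau\,{\bf 1}_{\cal C}.
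\end{multline}
Outside $\cal C$, at most one of $Dz$ and $Dz'$ is nonzero, so \eqref{point} follows from \eqref{samesign}.

On $\cal C$, say $z(x)\ne0$ and $z'(y)\ne0$. We use the elementary inequality
\[
\big||a-b|^p-|a|^p-|b|^p\big|+|\phi_p(a-b)-\phi_p(a)|\,|a|\le C\max\{|a|,|b|\}^{p-1}\min\{|a|,|b|\}.
\]
For the first term in \eqref{point}, combine it with \eqref{samesign}, taking $a=z(x)$ and $b=z'(y)$. For the second, take $a=z(x)$ and $b=u(y)-v(x)$, so that $a-b=Du$. In both cases $|a|\le|u(x)|$ and $|b|\le2|u(y)|$. Finally,
\[
\max\{\alpha,\beta\}^{p-1}\min\{\alpha,\beta\}\le(\alpha\beta)^\tau\quad\text{for }\alpha,\beta\ge1,
\]
by the choice of $\tau$. This proves \eqref{point}.

The kernel $k_X$ is bounded by $C$, and both $k_X$ and $Dz$ vanish outside $\U$. On $\cal C$ we have $|x-y|\ge\rho$, and $|u|>K$ at both points. Integrating \eqref{point} over $\U$, and using Lemma \ref{LR} and \eqref{small}, we get
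\begin{multline*}
|\D(u)-\D(z)-\D(z')|+\big|(Au,z)-\norm z^p\big|\\
\le C{\cal R}+C\rho^{-N-sp}\bigg(\int_{\set{|u|>K}}|u|^\tau\,dx\bigg)^2\lesssim R^\kappa.
\end{multline*}
Now apply \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $S=\set{z\ne0}=B_2\cap\set{|u|>K}$. On $S$ we have $\divg X=N$ and $z=u-v$. On $B_6\setminus S$ we have $|u|\le K$, so this set contributes at most $CK^q\rho^N\lesssim R^\kappa$ to the integral in \eqref{inner}. By \eqref{eq} and \eqref{small},
\[
\bigg|(Au,z)-\int_Shu\,dx\bigg|\le CKQ(K)\lesssim R^\kappa.
\]
Note that $\kappa/p=N/q$. Since $u$ is stationary, \eqref{inner} and Lemma \ref{LD} give
\[
\frac Nq\int_S\big(qH_T(x,u)-u\,h_T(x,u)\big)\,dx-C\rho\int_S|u|^r\,dx\lesssim R^\kappa.
\]
By \eqref{hprop}, and because $K\to\infty$ and $\rho\to0$, the left side is at least $c\int_S|u|^r\,dx$. So \eqref{gain} yields
\[
L^{r-q}\lesssim R^\kappa=L^{-\theta}.
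\]
This is impossible, since $\theta>q-r$ and $L\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T3}, \ref{T4}, and \ref{T5}}\label{S3}

Let $T<\infty$. Then $h_T$ has subcritical growth, Palais--Smale sequences of $E_T$ are bounded by \eqref{AR}, and $A$ is of type $(S)$ (see, e.g., \cite{P}). So $E_T$ satisfies the Palais--Smale condition. Write $E_T^d=\set{u\in W:E_T(u)\le d}$. Our first lemma shows that only stationary critical points obstruct deformations.

\begin{lemma}\label{Ldef}
Let $T<\infty$ and $d'<d$, and suppose that $E_T$ has no stationary critical point at the level $d$. Then there are $\eps>0$ and a continuous map $\eta:W\to W$ such that $\eta(E_T^{d+\eps})\subset E_T^{d-\eps}$ and $\eta$ is the identity on $E_T^{d'}$.
\end{lemma}

\begin{proof}
For an inward field, the map $(t,u)\mapsto u^t$ is continuous into $W$. Indeed, it is continuous into $L^p$, the norm $\norm{u^t}$ is continuous in $(t,u)$, and $W$ is uniformly convex.

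The set $\cal K$ of critical points at the level $d$ is compact, and none of its points is stationary. Recall that $\frac d{dt}E_T(u^t)$ is continuous in $(t,u)$. So there are finitely many open balls $O_1,\dots,O_l\subset W\setminus E_T^{d'}$, inward fields $X_1,\dots,X_l$, and $\delta,t_0>0$ with two properties. The concentric open balls $O_i'$ of half the radius cover $\cal K$, and for the field $X_i$
\[
\frac d{dt}\,E_T(u^t)\le-\delta\quad\text{for }u\in O_i\text{ and }0\le t\le t_0.
\]
Let $\psi_i:W\to[0,1]$ be continuous, equal to $1$ on $O_i'$ and to $0$ outside $O_i$. For $t\in(0,t_0]$ set $\eta_i(u)=u^{t\psi_i(u)}$, using the field $X_i$. Then
\[
E_T(\eta_i(u))\le E_T(u)-\delta t\,\psi_i(u).
\]
Let $\eta_0=\eta_l\circ\dots\circ\eta_1$. As $t\to0$, each partial composition tends to the identity uniformly on $\cal K$. So we can fix $t$ such that $E_T\circ\eta_0\le d-\delta t$ on $\cal K$. Moreover, $E_T\circ\eta_0\le E_T$ on $W$, and $\eta_0$ is the identity on $E_T^{d'}$. If $\cal K$ is empty, take $\eta_0=\mathrm{id}$ and $\delta=t=1$.

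The set $O=\set{E_T\circ\eta_0<d-\delta t/2}$ is an open neighborhood of $\cal K$. The classical deformation lemma \cite[Theorem II.3.4]{S2} gives $\eps\in(0,\delta t/2)$ and a continuous map $\eta'$, equal to the identity on $E_T^{d'}$, such that $\eta'(E_T^{d+\eps})\subset E_T^{d-\eps}\cup O$. Take $\eta=\eta_0\circ\eta'$.
\end{proof}

Fix subspaces $\set0=V_0\subset V_1\subset\cdots$ of $W$ with $\dim V_k=k$. Let $\Gamma_k$ be the class of odd continuous maps $V_k\to W$ that equal the identity outside some bounded set. Next we show that the minimax levels over $\Gamma_k$ grow at least linearly, in spite of the critical exponent.

\begin{lemma}\label{Lgrowth}
There are $\omega_0=\omega_0(N,s,p)>0$ and a constant $C$ independent of $k$ such that
\[
\sup_{V_k}\,E\circ\gamma\ge\omega_0\,(k-1)-C\quad\text{for all }k\ge2\text{ and }\gamma\in\Gamma_k.
\]
\end{lemma}

\begin{proof}
With $C_\ast$ as in Lemma \ref{Ldyadic}, define $\delta$ and $\varrho$ by
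\[
C_\ast\,\delta^{q-p}=\frac1{2p},\qquad C_\ast\,\delta^{-p}\varrho^p=k-1.
\]
Enumerate the dyadic cubes as $I_1,I_2,\dots$, let $\zeta(t)=\sgn(t)(|t|-\delta)_+$, and set
\[
\Theta(u)=\sum_{i\ge1}\zeta(a_{I_i}(u))\,(1,i,\dots,i^{k-2})\in\R^{k-1}.
\]
Lemma \ref{Ldyadic} $(i)$ shows that $\sup_I|a_I(u)|\le C\norm u$, and that only finitely many cubes have $|a_I(u)|>\delta/2$. So the sum is locally finite, and $\Theta$ is odd and continuous on $W$.

The set $\set{e\in V_k:\norm{\gamma(e)}<\varrho}$ is a bounded symmetric open neighborhood of $0$. By the Borsuk--Ulam theorem, $\Theta\circ\gamma$ has a zero on its boundary. This gives $u\in\gamma(V_k)$ with $\norm u=\varrho$ and $\Theta(u)=0$.

By Lemma \ref{Ldyadic} $(i)$, at most $k-1$ terms of $\Theta(u)$ are nonzero. Any $k-1$ of the vectors $(1,i,\dots,i^{k-2})$ are linearly independent, so all terms vanish. Thus $|a_I(u)|\le\delta$ for all $I$, and Lemma \ref{Ldyadic} $(ii)$ gives $|u|_q^q\le\varrho^p/2p$. Since $G(x,t)+|t|^q/q\le|t|^q+C$,
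\[
E(u)\ge\frac{\varrho^p}{2p}-C=\frac{\delta^p}{2p\,C_\ast}\,(k-1)-C.\qedhere
\]
\end{proof}

The proof of the main theorem combines these lemmas with the half-space extension argument from the theory of perturbation from symmetry \cite{BB,S1,R}. The truncation level is raised at each step.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\omega_0$ be as in Lemma \ref{Lgrowth}, and choose $\omega'\in(\omega,\omega_0)$. By \eqref{asym},
\begin{equation}\label{almosteven}
|E_T(u)-E_T(-u)|\le\omega\quad\text{for all }u\in W\text{ and }T\ge1.
\end{equation}
Suppose that all bounded solutions of \eqref{main} satisfy $E\le d_0$ for some $d_0\ge0$, and put $d_k=d_0+k\omega'$. We show by induction that for every $k$ there are $T_k<\infty$ and $\gamma_k\in\Gamma_k$ with
\begin{equation}\label{induct}
\sup_{V_k}\,E_{T_k}\circ\gamma_k\le d_k.
\end{equation}
Since $E\le E_{T_k}$ and $\omega'<\omega_0$, this contradicts Lemma \ref{Lgrowth} for large $k$.

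For $k=0$, \eqref{induct} holds with $T_0=1$. Assume it for some $k$. Pick $e_0\in V_{k+1}\setminus V_k$ and let $V^+=V_k+[0,\infty)\,e_0$. Let $\Gamma^+$ be the class of continuous maps $V^+\to W$ that agree with $\gamma_k$ on $V_k$ and with the identity outside some bounded set. It contains the map
\[
\bar\gamma(e+te_0)=e+te_0+(1-t)_+\,(\gamma_k(e)-e).
\]
Since $\ell>\max\{p,r\}$, we have $E_1(u)\to-\infty$ as $\norm u\to\infty$ in $V_{k+1}$. So $\Lambda:=\sup_{V^+}E_1\circ\bar\gamma$ is finite. Let $T=T_{k+1}=\max\{T_k,M(\Lambda)\}$, with $M$ as in Theorem \ref{T2}, and set
\[
d=\inf_{\gamma\in\Gamma^+}\,\sup_{V^+}\,E_T\circ\gamma\le\Lambda.
\]

Suppose $d>d_k$. By Theorem \ref{T2}, a stationary critical point of $E_T$ at the level $d$ would satisfy $|u|\le T$. It would then be a bounded solution of \eqref{main} with $E(u)=d>d_0$. So there is no such point, and Lemma \ref{Ldef} applies with $d'=d_k$. We have $E_T\circ\gamma_k\le d_k$ on $V_k$, and $E_T\le E_1\le0\le d_k$ outside a bounded subset of $V_{k+1}$. Hence $\eta\circ\gamma\in\Gamma^+$ for every $\gamma\in\Gamma^+$. Choosing $\gamma$ with $\sup E_T\circ\gamma\le d+\eps$ contradicts the definition of $d$.

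Therefore $d\le d_k$, and some $\gamma\in\Gamma^+$ has $\sup E_T\circ\gamma\le d_k+\omega'-\omega$. Since $\gamma_k$ is odd, $\gamma$ has an odd extension $\gamma_{k+1}\in\Gamma_{k+1}$. By \eqref{almosteven}, this extension satisfies \eqref{induct} with $k+1$ in place of $k$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T3}, \ref{T4}, and \ref{T5}]
We apply Theorem \ref{T1} with $g(x,t)=\lambda|t|^{p-2}t+\mu f(x,t)$.

For Theorems \ref{T3} and \ref{T4}, take $r=p$. Then $(g_1)$ holds. So does $(g_2)$, because $\lambda>0$ and
\[
qG-tg=\lambda\,(q/p-1)\,|t|^p+O(1+|t|^\sigma).
\]
We have $q-p=sp^2/(N-sp)$. This is less than $1$ exactly when $N>sp(p+1)$. It is less than $p(N+sp)/2N$ exactly when $N^2-2Nsp-(sp)^2>0$, that is, when $N>(1+\sqrt2)\,sp$. So $(g_3)$ holds under the stated conditions on $N$.

If $\mu=0$ or $f$ is odd, then $\omega=0$. In case $(ii)$ of Theorem \ref{T4},
\[
\omega\le|\mu|\,|\Omega|\,\sup_{x,t}\,|F(x,t)-F(x,-t)|,
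\]
which is less than $\omega_0$ for small $|\mu|$, whatever the value of $\lambda$.

In Theorem \ref{T5}, $g$ is odd and $qG-tg=\mu\,(q/r-1)\,|t|^r+O(1+|t|^p)$. So $(g_1)$--$(g_3)$ hold with the given $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A. Bahri and H. Berestycki. A perturbation method in critical point theory and applications. {\em Trans. Amer. Math. Soc.}, 267:1--32, 1981.

\bibitem{BL} A. Bahri and P.-L. Lions. Morse index of some min-max critical points. I. Application to multiplicity results. {\em Comm. Pure Appl. Math.}, 41:1027--1037, 1988.

\bibitem{BBD} M. Bhakta, N. Biswas, and P. Das. Brezis-Nirenberg problems for mixed local-nonlocal operators with superlinear perturbations: compactness and applications. arXiv:2605.25157, 2026.

\bibitem{CPY} D. Cao, S. Peng, and S. Yan. Infinitely many solutions for $p$-Laplacian equation involving critical Sobolev growth. {\em J. Funct. Anal.}, 262:2861--2902, 2012.

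\bibitem{DS} G. Devillanova and S. Solimini. Concentration estimates and multiple solutions to elliptic problems at critical growth. {\em Adv. Differential Equations}, 7:1257--1280, 2002.

\bibitem{DKP} A. Di Castro, T. Kuusi, and G. Palatucci. Local behavior of fractional $p$-minimizers. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1279--1299, 2016.

\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru. In\'egalit\'es de Sobolev pr\'ecis\'ees. {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997}, Exp.\ IV, \'Ecole Polytechnique, 1997.

\bibitem{HIT} J. Hirata, N. Ikoma, and K. Tanaka. Nonlinear scalar field equations in $\R^N$: mountain pass and symmetric mountain pass approaches. {\em Topol. Methods Nonlinear Anal.}, 35:253--276, 2010.

\bibitem{J} L. Jeanjean. Existence of solutions with prescribed norm for semilinear elliptic equations. {\em Nonlinear Anal.}, 28:1633--1659, 1997.

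\bibitem{KS} D. Kinderlehrer and G. Stampacchia. {\em An introduction to variational inequalities and their applications}. Academic Press, 1980.

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, and Y. Yang. The Brezis-Nirenberg problem for the fractional $p$-Laplacian. {\em Calc. Var. Partial Differential Equations}, 55:Art.\ 105, 2016.

\bibitem{O} A. Ortega. Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian. arXiv:2611.27394, 2026.

\bibitem{P} K. Perera. An abstract critical point theorem with applications to elliptic problems with combined nonlinearities. {\em Calc. Var. Partial Differential Equations}, 60, 2021.

\bibitem{P2} K. Perera. Abstract multiplicity theorems and applications to critical growth problems. {\em J. Anal. Math.}, 2025.

\bibitem{PSY} K. Perera, M. Squassina, and Y. Yang. Bifurcation and multiplicity results for critical fractional $p$-Laplacian problems. {\em Math. Nachr.}, 289:332--342, 2016.

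\bibitem{R} P. H. Rabinowitz. Multiple critical points of perturbed symmetric functionals. {\em Trans. Amer. Math. Soc.}, 272:753--769, 1982.

\bibitem{S1} M. Struwe. Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems. {\em Manuscripta Math.}, 32:335--364, 1980.

\bibitem{S2} M. Struwe. {\em Variational methods}. Springer, fourth edition, 2008.

\bibitem{YYY} S. Yan, J. Yang, and X. Yu. Equations involving fractional Laplacian operator: compactness and application. {\em J. Funct. Anal.}, 269:47--79, 2015.

\end{thebibliography}

\end{document}
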